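\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Pe}{\mathcal P}
\newcommand{\Oe}{\mathcal O}
\newcommand{\Fe}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cupper}{\overline C}
\newcommand{\Clower}{\underline C}
\newcommand{\Vupper}{\overline V}
\DeclareMathOperator{\conv}{conv}

\title{The Single-Generator Unit Commitment Polytope\\ for an Arbitrary Number of Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strong formulations of the unit commitment (UC) problem rest on the convex hull of the feasible operations of one generator, subject to generation bounds, ramping limits, and minimum up/down times. In the space of generation and on/off variables, this polytope was recently described for two periods. We give an explicit linear description for every number of periods and all minimum up/down times, both with and without start-up variables. The only assumption is the customary one that the start-up and shut-down limits exceed the minimum output by at most one ramp. In each inequality the nonzero generation coefficients alternate between $+1$ and $-1$, and the remaining coefficients are read off a one-dimensional walk. We determine exactly which inequalities define facets, and we separate them by one minimum cut computation. The assumption is sharp for descriptions of this kind, and without it the ratio of two generation coefficients in a facet can grow exponentially with the horizon.
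\end{abstract}

\section{Introduction}\label{sec:intro}

System operators decide every day which thermal generators to run and how much each should produce. This unit commitment (UC) problem is usually solved as a mixed-integer linear program, and the solution time depends heavily on the strength of the linear relaxation. Generators interact only through system constraints such as load balance. Much effort has therefore gone into the \emph{single-UC polytope}, the convex hull of the feasible operations of one generator over $T$ periods.

Without ramping limits, complete descriptions are available. \citet{LLM} describe the minimum up/down polytope in the on/off variables, and \citet{RT} do so with start-up variables. \citet{GMR} add generation bounds and start-up and shut-down limits.

With ramping limits, descriptions in the original variables have been confined to short horizons or special cases. Most of them use start-up variables. \citet{DKRA} describe the two-period ramp-up and ramp-down polytopes separately, and \citet{LR} treat the three-period ramp-up polytope. \citet{PG16} combine both ramping directions with minimum up/down times. They obtain the convex hulls for $T=2$ and $T=3$, and facets with up to three continuous variables for larger $T$. For general $T$, \citet{PG17} report descriptions in three settings: ramping is limited in one direction only; the ramp rate equals the operating range; or the ramp rate equals half the range and the start-up limit equals the minimum output.

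Less is known when the on/off variables are the only binary variables. The work closest to ours is that of \citet{TPL}, whose main theorem describes this single-binary polytope for $T=2$. They also give multi-period facets with one or two continuous variables. They ask for the convex hull for three or more periods, for inequalities with more continuous variables, and for results under other parameter settings. \citet{EAWM} obtain the two-period hull independently, allowing different upward and downward limits.

A separate line of work adds variables. Exact extended formulations of polynomial size, related to the dynamic program of \citet{FG}, are given by \citet{KOW}, \citet{GPZ}, and \citet{BFGT}. They permit separation by linear programming, but they do not exhibit the inequalities of the projection onto the original variables.

This paper finds those inequalities. Our contributions are as follows.
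\begin{itemize}
\item We describe the single-binary polytope for every $T$ and all minimum up/down times (Theorem~\ref{thm:main}), under weaker assumptions than those of \citet{TPL}. We do the same with start-up variables (Theorem~\ref{thm:u}).
\item We give a necessary and sufficient condition for each inequality in the single-binary description to define a facet (Theorem~\ref{thm:facet}). Facets can involve arbitrarily many continuous variables, and separation takes one minimum cut computation.
\item We show that our assumption on the start-up and shut-down limits cannot be relaxed (Proposition~\ref{prop:sharp}), and that larger limits can force exponentially large coefficients (Theorem~\ref{thm:exp}).
\end{itemize}

We use several known ideas. Splitting an operation into online intervals underlies the extended formulations above. Lemma~\ref{lem:sum} is an instance of the sum theorem for generalized polymatroids \citep{FT}, which \citet{MLA} apply to the aggregation of storage devices. Lemma~\ref{lem:decomp} refines the integrality theorems of \citet{LLM} and \citet{RT}, and it adapts the level-set decomposition of \citet{Lov} to minimum up times. Our coefficient rule resembles the parenthesis matching that defines the Schubitopes of \citet{MTY}.

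Section~\ref{sec:model} sets out the model and three lemmas. Section~\ref{sec:hull} gives the convex hull, Section~\ref{sec:facets} treats facets and separation, and Section~\ref{sec:large} treats larger start-up and shut-down limits. Section~\ref{sec:concl} concludes. The proofs are in the appendices.

\section{The Single-Generator Model}\label{sec:model}

We write $[i,j]$ for the set of integers from $i$ to $j$. Half-open intervals are real intervals. We write $\one_I$ for the indicator vector of $I$, and we put $z^+=\max\{z,0\}$ and $z^-=\max\{-z,0\}$ for a real number $z$.

The generator has minimum up and down times $L,\ell\ge1$, generation bounds $\Cupper>\Clower>0$, ramp-up and ramp-down rates $V_u,V_d>0$, and start-up and shut-down limits $\Vupper_u,\Vupper_d\ge\Clower$. Let $x_t$ be its output and $y_t$ its on/off status in period $t$. The set $\Pe$ consists of all $(x,y)\in\R^T\times\{0,1\}^T$ such that
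\begin{subequations}\label{eq:P}
\begin{align}
&y_t-y_{t-1}\le y_k, && t\in[2,T],\ k\in[t,\min\{T,t+L-1\}],\label{eq:Pup}\\
&y_{t-1}-y_t\le 1-y_k, && t\in[2,T],\ k\in[t,\min\{T,t+\ell-1\}],\label{eq:Pdn}\\
&\Clower y_t\le x_t\le\Cupper y_t, && t\in[1,T],\\
&x_t-x_{t-1}\le V_uy_{t-1}+\Vupper_u(1-y_{t-1}), && t\in[2,T],\\
&x_{t-1}-x_t\le V_dy_t+\Vupper_d(1-y_t), && t\in[2,T].
\end{align}
\end{subequations}
The set $\Pe^u$ is obtained by appending the start-up variables $u_t=(y_t-y_{t-1})^+$ for $t\in[2,T]$. Shut-down variables are linear in $(y,u)$, so results for $\Pe^u$ also cover three-binary formulations.

We measure output from its minimum:
\[
p=x-\Clower y,\qquad C=\Cupper-\Clower,\qquad a=\Vupper_u-\Clower,\qquad b=\Vupper_d-\Clower .
\]
We use the coordinates $(p,y)$ and $(x,y)$ interchangeably, and we set $p_0=p_{T+1}=0$. In any linear inequality, $p_t$ and $x_t$ have the same coefficient. Sections~\ref{sec:hull} and~\ref{sec:facets} assume
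\begin{equation}\label{eq:A}
a\le V_u\qquad\text{and}\qquad b\le V_d. \tag{A}
\end{equation}
This is the parameter range adopted by \citet{EAWM}. In the \emph{symmetric case}, $V_u=V_d=V$ and $\Vupper_u=\Vupper_d=\Vupper$. \citet{TPL} study the symmetric case with $0<a<V$ and $a+V\le C$.

A \emph{schedule} is a binary vector $y$ satisfying \eqref{eq:Pup}--\eqref{eq:Pdn}, together with its start-up vector when needed. Its \emph{runs} are the maximal intervals on which it equals $1$. The letters $I$ and $J$ denote nonempty intervals in $[1,T]$. We call $I=[i,j]$ \emph{admissible} if $i=1$, $j=T$, or $|I|\ge L$. Every run of a schedule is admissible, and $\one_I$ is a schedule whenever $I$ is admissible.

For $I=[i,j]$, let $R_I$ be the set of $p\in\R^T$ that vanish outside $I$ and satisfy
\begin{gather*}
0\le p_t\le C\quad(t\in I),\qquad -V_d\le p_t-p_{t-1}\le V_u\quad(i<t\le j),\\
p_i\le a\ \text{ if } i>1,\qquad p_j\le b\ \text{ if } j<T.
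\end{gather*}
Then $(p,y)\in\Pe$ if and only if $y$ is a schedule and $p$ lies in the Minkowski sum of the sets $R_I$ over the runs $I$ of $y$.

For a set $\tau=\{t_1<t_2<\dots<t_{2k+1}\}$ of odd size, put
\[
A_\tau(y)=y_{t_1}-y_{t_2}+y_{t_3}-\dots+y_{t_{2k+1}} .
\]
Let $\Oe_n(J)$ be the family of sets $\tau\subseteq J$ of odd size with $\max\tau-\min\tau\le n$. Define
\[
Y_J(y)=\min_{\tau\in\Oe_L(J)}A_\tau(y),\qquad
Y_J(y,u)=\min\Big\{y_t-\sum_{r=s+1}^tu_r:\ s,t\in J,\ 0\le t-s\le L\Big\}.
\]
We write the inequalities of \citet{RT} in the form
\begin{subequations}\label{eq:RT}
\begin{align}
&u_t\ge0,\quad u_t\ge y_t-y_{t-1}, && t\in[2,T],\\
&\textstyle\sum_{r=s+1}^tu_r\le y_t, && s,t\in[1,T],\ 0\le t-s\le L,\\
&\textstyle y_s+\sum_{r=s+1}^tu_r\le 1, && s,t\in[1,T],\ 0\le t-s\le\ell.
\end{align}
\end{subequations}
Finally, for $S\subseteq[1,T+1]$, put
\[
D_S(p)=\sum_{g\in S}(p_g-p_{g-1}),\qquad f_I(S)=\max\{D_S(p):p\in R_I\}.
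\]
The forms $D_S$ are exactly the linear forms whose nonzero coefficients alternate between $+1$ and $-1$, starting with either sign.

\begin{lemma}\label{lem:odd}
Let $y\in\R^T$ and $u_r=(y_r-y_{r-1})^+$ for $r\in[2,T]$. For $s\le t$, the minimum and the maximum of $A_\tau(y)$ over the sets $\tau\subseteq[s,t]$ of odd size are $y_t-\sum_{r=s+1}^tu_r$ and $y_s+\sum_{r=s+1}^tu_r$, respectively. In particular, $Y_J(y)=Y_J(y,u)$ for every $J$.
\end{lemma}

\begin{lemma}\label{lem:decomp}
(i) Every schedule satisfies \eqref{eq:RT} and has $Y_J(y,u)=\prod_{t\in J}y_t$ for every $J$.

(ii) Every real solution $(y,u)$ of \eqref{eq:RT} is a convex combination of schedules such that
\begin{equation}\label{eq:lambda}
\sum_{I\supseteq J}\lambda_I=Y_J(y,u)\qquad\text{for every }J,
\end{equation}
where $\lambda_I$ is the total weight of the schedules having $I$ as a run. At most $2T-1$ of the $\lambda_I$ are positive, and they can be computed in $O(T)$ time.
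\end{lemma}

\begin{lemma}\label{lem:sum}
Let $\lambda_I\ge0$ for every $I$. Then $p\in\sum_I\lambda_IR_I$ if and only if
\[
D_S(p)\le\sum_I\lambda_If_I(S)\qquad\text{for every }S\subseteq[1,T+1].
\]
If $N$ of the weights are positive, a most violated inequality is found by one minimum cut computation in a network with $O((N+1)T)$ nodes and arcs.
\end{lemma}

By Lemma~\ref{lem:decomp}(i) and the concavity of $Y_J$, no convex combination of schedules with average $(y,u)$ puts weight above $Y_J(y,u)$ on being online throughout $J$. Part~(ii) attains all these bounds at once. Lemma~\ref{lem:sum} then identifies the outputs that this combination can deliver.

\section{The Multi-period Convex Hull}\label{sec:hull}

Throughout this section we assume \eqref{eq:A}. We first show that $f_I(S)$ is a sum of nonnegative contributions from the subintervals of $I$. This makes the combination in Lemma~\ref{lem:decomp}(ii) optimal for every $S$ simultaneously.

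\subsection{Coefficients from a Walk}

Fix $S\subseteq[1,T+1]$. Define $2T$ \emph{steps} $\sigma_1,\dots,\sigma_{2T}$ as follows. Let $\sigma_1=C$ if $1\in S$ and $\sigma_1=-C$ otherwise. Let $\sigma_{2T}=C$ if $T+1\in S$ and $\sigma_{2T}=-C$ otherwise. For $g\in[2,T]$, let
\[
(\sigma_{2g-2},\sigma_{2g-1})=
\begin{cases}
(V_u-a,\ a)&\text{if }g\in S,\\
(-b,\ b-V_d)&\text{if }g\notin S.
\end{cases}
\]
Steps $2t-1$ and $2t$ belong to period $t$. The walk is $\varphi_0=0$ and $\varphi_k=\sigma_1+\dots+\sigma_k$. For $1\le k<k'\le2T$, put
\begin{equation}\label{eq:mu}
\mu_{kk'}=\Big(\min_{k\le r<k'}\varphi_r-\max\Big\{\varphi_{k-1},\ \varphi_{k'},\ \max_{k\le r<k'}\varphi_r-C\Big\}\Big)^+ .
\end{equation}
This is the measure of the set of levels that the walk crosses upward in step $k$ and next reaches in step $k'$, without rising more than $C$ above the level in between. For $J=[i,j]$, put
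\[
m^S_J=\sum\big\{\mu_{kk'}:\ k\in\{2i-1,2i\},\ k'\in\{2j-1,2j\},\ k<k'\big\}\ \ge\ 0 .
\]

\begin{lemma}\label{lem:walk}
For every $S$ and every $I=[i,j]$,
\[
f_I(S)=\sum_{J\subseteq I}m^S_J .
\]
The maximum is attained at the point $p^{S,I}\in R_I$ given by
$p^{S,I}_t=\sum_{2i-1\le k\le 2t-1<k'\le2j}\mu_{kk'}$.
\end{lemma}

\subsection{Complete Linear Descriptions}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:A}. For all $T,L,\ell\ge1$, the polytope $\conv(\Pe)$ is the set of $(x,y)\in\R^{2T}$ that satisfy
\begin{subequations}\label{eq:Q}
\begin{align}
&A_\tau(y)\ge0, && \tau\in\Oe_L([1,T]),\label{eq:Qup}\\
&A_\tau(y)\le1, && \tau\in\Oe_\ell([1,T]),\label{eq:Qdn}\\
&D_S(x-\Clower y)\le\sum_Jm^S_J\,A_{\tau_J}(y), && S\subseteq[1,T+1],\ \ \tau_J\in\Oe_L(J)\text{ for each }J.\label{eq:Qwalk}
\end{align}
\end{subequations}
Moreover, let $y$ satisfy \eqref{eq:Qup}--\eqref{eq:Qdn}, and let $\lambda$ be given by Lemma~\ref{lem:decomp}(ii) with $u_t=(y_t-y_{t-1})^+$. Then
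\begin{equation}\label{eq:fiber}
\{p:(p,y)\in\conv(\Pe)\}=\sum_I\lambda_IR_I,
\end{equation}
and the maximum of $D_S$ over this set is $\sum_Jm^S_JY_J(y)$.
\end{theorem}

Inequalities \eqref{eq:Qup}--\eqref{eq:Qdn} are those of \citet{LLM}. We call \eqref{eq:Qwalk} the \emph{walk inequalities}. For a fixed $S$, they together state that $D_S(p)\le\sum_Jm^S_JY_J(y)$. They do not depend on $\ell$. The same coefficients serve when start-up variables are present.

\begin{theorem}\label{thm:u}
Assume \eqref{eq:A}. For all $T,L,\ell\ge1$, the polytope $\conv(\Pe^u)$ is described by \eqref{eq:RT} and the inequalities
\begin{equation}\label{eq:Qu}
D_S(x-\Clower y)\le\sum_Jm^S_J\Big(y_{t_J}-\sum_{r=s_J+1}^{t_J}u_r\Big),
\end{equation}
where $S\subseteq[1,T+1]$ and, for each $J$, the indices $s_J,t_J\in J$ satisfy $0\le t_J-s_J\le L$.
\end{theorem}

\begin{example}\label{ex:one}
Take the symmetric case with $\Cupper=80$, $\Clower=8$, $\Vupper=15$, and $V=10$, as in the examples of \citet{TPL}. Let $T=3$, $L\ge2$, and $S=\{1,3\}$. The walk is $0,72,65,62,65,72,0$. The nonzero values of \eqref{eq:mu} are $\mu_{12}=\mu_{56}=7$, $\mu_{13}=\mu_{46}=3$, and $\mu_{16}=62$. Hence
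\[
p_1-p_2+p_3\le7y_1+7y_3+3Y_{[1,2]}(y)+3Y_{[2,3]}(y)+62Y_{[1,3]}(y).
\]
Choosing $\tau_{[1,2]}=\{1\}$, $\tau_{[2,3]}=\{3\}$, and $\tau_{[1,3]}=\{1,2,3\}$ gives
\[
x_1-x_2+x_3\le80y_1-70y_2+80y_3 .
\]
\end{example}

\subsection{Special Cases}

The inequalities with one or two continuous variables have a short closed form.

\begin{corollary}\label{cor:two}
Consider the symmetric case under \eqref{eq:A}. Let either $D(p)=p_t$ and $K=C$, or $D(p)=p_t-p_s$ with $s\ne t$ and $K=\min\{C,|t-s|V\}$. Put $c_{-1}=0$ and $c_k=\min\{K,a+kV\}$ for $k\ge0$. For every $y$ satisfying \eqref{eq:Qup}--\eqref{eq:Qdn},
\[
\max\{D(p):(p,y)\in\conv(\Pe)\}=\sum_{k\ge0}(c_k-c_{k-1})\,Y_{[t-k,t+k]\cap[1,T]}(y).
\]
\end{corollary}

Since this bound is exact, it implies all the multi-period inequalities of \citet{TPL}. For $T=2$ and their parameters, it gives
\[
p_2\le ay_2+(C-a)\min\{y_1,y_2\},\qquad p_2-p_1\le ay_2+(V-a)\min\{y_1,y_2\},
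\]
and the mirror images. Together with $p\ge0$ and $0\le y\le\one$, this is their Theorem~1. The three-period case, which they single out as open, is as follows.

\begin{corollary}\label{cor:three}
Consider the symmetric case with $T=3$, $a\le V$, and $a+V\le C$. Write $Y_{12}=\min\{y_1,y_2\}$ and $Y_{23}=\min\{y_2,y_3\}$. Write $Y_{13}=\min\{y_1,y_2,y_3\}$ if $L=1$, and $Y_{13}=\min\{y_1,y_2,y_3,y_1-y_2+y_3\}$ if $L\ge2$. Then $\conv(\Pe)$ is described by \eqref{eq:Qup}--\eqref{eq:Qdn}, $p\ge0$, the inequalities
\begin{align*}
p_1&\le ay_1+VY_{12}+(C-a-V)Y_{13},\\
p_2&\le ay_2+(C-a)Y_{13},\\
p_1-p_2&\le ay_1+(V-a)Y_{12},\\
p_2-p_1&\le ay_2+(V-a)Y_{13},\\
p_1-p_3&\le ay_1+VY_{12}+(\min\{C,2V\}-a-V)Y_{13},\\
p_1-p_2+p_3&\le a(y_1+y_3)+(V-a)(Y_{12}+Y_{23})+(C-V)Y_{13},
\end{align*}
and their images under the exchange of periods $1$ and $3$.
\end{corollary}

\section{Facets and Separation}\label{sec:facets}

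We continue to assume \eqref{eq:A}. Consider a walk inequality $D_S(p)\le\beta(y)$, where $\beta(y)$ denotes the right-hand side of \eqref{eq:Qwalk} and $\emptyset\ne S\ne[1,T+1]$. (The two excluded sets give $0\le0$.) Call an admissible interval $I$ \emph{tight} if $\beta(\one_I)=f_I(S)$. Define two graphs on the vertex set $[1,T+1]$.
\begin{itemize}
\item The graph $G_y$ has an edge $\{i,j+1\}$ for each tight interval $[i,j]$.
\item The graph $G_x$ has an edge $\{g,g'\}$, with $g<g'$, when two conditions hold. First, $g$ and $g'$ are both in $S$ or both outside $S$. Second, for some tight $I$ and some $\delta\ne0$, the point $p^{S,I}+\delta\one_{[g,g'-1]}$ lies in $R_I$.
\end{itemize}
Both graphs can be written down from the formulas of Lemma~\ref{lem:walk}.

\begin{theorem}\label{thm:facet}
(i) A walk inequality with $\emptyset\ne S\ne[1,T+1]$ defines a facet of $\conv(\Pe)$ if and only if $G_y$ is connected and $G_x$ has exactly two components.

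(ii) Every inequality \eqref{eq:Qdn} defines a facet. If $a,b>0$, an inequality \eqref{eq:Qup} defines a facet if and only if $|\tau|\ge3$.
\end{theorem}

\begin{example}
For the last inequality of Example~\ref{ex:one}, the tight intervals are $[1,2]$, $[2,3]$, and $[1,3]$, so $G_y$ is connected. The points $p^{S,[1,2]}=(10,0,0)$ and $p^{S,[2,3]}=(0,0,10)$ can be raised on $[1,2]$ and $[2,3]$, respectively. Thus $G_x$ has the edges $\{1,3\}$ and $\{2,4\}$, and the inequality defines a facet.
\end{example}

The next result shows that no bound on the number of continuous variables per inequality suffices for all horizons.

\begin{proposition}\label{prop:many}
Consider the symmetric case with $0<a\le V$ and $C>2V$. Let $T=2k+2$ with $k\ge1$, let $S=\{1,3,\dots,2k+1\}\cup\{T\}$, and let $\tau_J=\{\min J\}$ for every $J$. For all $L$ and $\ell$, the resulting walk inequality defines a facet of $\conv(\Pe)$. Its generation part is $x_1-x_2+\dots+x_{2k-1}-x_{2k}+x_T$.
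\end{proposition}

\begin{proposition}\label{prop:sep}
Given a point $(x,y)$, one can in $O(T^4)$ time find a violated inequality among \eqref{eq:Qup}--\eqref{eq:Qdn}, or else find a most violated walk inequality, or else conclude that $(x,y)\in\conv(\Pe)$. The dominant step is one minimum cut computation in a network with $O(T^2)$ nodes and arcs. The same holds for $\conv(\Pe^u)$ with \eqref{eq:RT} and \eqref{eq:Qu}.
\end{proposition}

\section{Larger Start-up and Shut-down Limits}\label{sec:large}

One would like a description with generation coefficients $0$ and $\pm1$ for all parameters. No such description exists. We work in the symmetric case and no longer assume \eqref{eq:A}.

\begin{proposition}\label{prop:sharp}
Let $T\ge2$ and $\Clower\le\Vupper<\Cupper$, and let $L$ and $\ell$ be arbitrary. Then $\conv(\Pe)$ has a linear description in which every coefficient of $x$ lies in $\{0,1,-1\}$ if and only if $\Vupper\le\Clower+V$.
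\end{proposition}

When the operating range is wide enough, the failure is much stronger, and start-up variables do not repair it.

\begin{theorem}\label{thm:exp}
Let $L$ and $\ell$ be arbitrary, and suppose that $\Vupper>\Clower+V$ and $\Cupper>\Vupper+(L+1)V$. Let $n\ge2$ and $T\ge(2n+1)(L+1)+\lceil(\Cupper-\Vupper)/V\rceil$. Then every finite linear description of $\conv(\Pe)$, and every one of $\conv(\Pe^u)$, contains an inequality in which two nonzero coefficients of $x$ have ratio at least
\[
\Big(\frac{\Vupper-\Clower}{V}\Big)^{n-1}.
\]
\end{theorem}

For a fixed generator with these parameters, the ratio therefore grows exponentially in $T$.

\section{Conclusions}\label{sec:concl}

Under the customary assumption \eqref{eq:A}, the single-UC polytope is described for every horizon by the minimum up/down inequalities and one further family, the walk inequalities. Two connectivity tests identify the facets in this family, and one minimum cut separates it. Beyond \eqref{eq:A} we give no complete description, and Theorem~\ref{thm:exp} shows that one would need coefficients of a different nature.

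Three directions remain. First, we have not tested the walk inequalities computationally, and it would be useful to know which sets $S$ matter in practice. Second, the separation network is highly structured, so a faster algorithm may exist. Third, the method may extend to reserve variables and start-up trajectories.

\begin{thebibliography}{99}\small
\bibitem[Bacci et~al.(2024)]{BFGT} Bacci, T., Frangioni, A., Gentile, C., and Tavlaridis-Gyparakis, K. (2024). New mixed-integer nonlinear programming formulations for the unit commitment problems with ramping constraints. \emph{Operations Research}, 72(5):2153--2167.
\bibitem[Damc{\i}-Kurt et~al.(2016)]{DKRA} Damc{\i}-Kurt, P., K\"u\c{c}\"ukyavuz, S., Rajan, D., and Atamt\"urk, A. (2016). A polyhedral study of production ramping. \emph{Mathematical Programming}, 158:175--205.
\bibitem[Elgersma et~al.(2026)]{EAWM} Elgersma, M.~B., Aardal, K.~I., de~Weerdt, M.~M., and Morales-Espa\~na, G. (2026). Tight formulations for unit commitment with different levels of details -- Part I: Models and theoretical insights. arXiv:2607.07421.
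\bibitem[Frangioni and Gentile(2006)]{FG} Frangioni, A. and Gentile, C. (2006). Solving nonlinear single-unit commitment problems with ramping constraints. \emph{Operations Research}, 54(4):767--775.
\bibitem[Frank and Tardos(1988)]{FT} Frank, A. and Tardos, \'E. (1988). Generalized polymatroids and submodular flows. \emph{Mathematical Programming}, 42:489--563.
\bibitem[Gale(1957)]{Gale} Gale, D. (1957). A theorem on flows in networks. \emph{Pacific Journal of Mathematics}, 7:1073--1082.
\bibitem[Gentile et~al.(2017)]{GMR} Gentile, C., Morales-Espa\~na, G., and Ramos, A. (2017). A tight MIP formulation of the unit commitment problem with start-up and shut-down constraints. \emph{EURO Journal on Computational Optimization}, 5:177--201.
\bibitem[Guan et~al.(2018)]{GPZ} Guan, Y., Pan, K., and Zhou, K. (2018). Polynomial time algorithms and extended formulations for unit commitment problems. \emph{IISE Transactions}, 50(8):735--751.
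\bibitem[Knueven et~al.(2018)]{KOW} Knueven, B., Ostrowski, J., and Wang, J. (2018). The ramping polytope and cut generation for the unit commitment problem. \emph{INFORMS Journal on Computing}, 30(4):739--749.
\bibitem[Lee et~al.(2004)]{LLM} Lee, J., Leung, J., and Margot, F. (2004). Min-up/min-down polytopes. \emph{Discrete Optimization}, 1(1):77--85.
\bibitem[Liu and Rajan(2015)]{LR} Liu, S. and Rajan, D. (2015). A study of three-period ramp-up polytope. Preprint, Optimization Online.
\bibitem[Lov\'asz(1983)]{Lov} Lov\'asz, L. (1983). Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}, pages 235--257. Springer.
\bibitem[Monical et~al.(2019)]{MTY} Monical, C., Tokcan, N., and Yong, A. (2019). Newton polytopes in algebraic combinatorics. \emph{Selecta Mathematica}, 25:66.
\bibitem[Mukhi et~al.(2025)]{MLA} Mukhi, K., Loho, G., and Abate, A. (2025). Exact characterization of aggregate flexibility via generalized polymatroids. arXiv:2503.23458.
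\bibitem[Orlin(2013)]{Orlin} Orlin, J.~B. (2013). Max flows in $O(nm)$ time, or better. In \emph{Proceedings of the 45th ACM Symposium on Theory of Computing}, pages 765--774.
\bibitem[Pan and Guan(2016)]{PG16} Pan, K. and Guan, Y. (2016). A polyhedral study of the integrated minimum-up/-down time and ramping polytope. arXiv:1604.02184.
\bibitem[Pan and Guan(2017)]{PG17} Pan, K. and Guan, Y. (2017). Convex hulls for the unit commitment polytope. arXiv:1701.08943.
\bibitem[Rajan and Takriti(2005)]{RT} Rajan, D. and Takriti, S. (2005). Minimum up/down polytopes of the unit commitment problem with start-up costs. IBM Research Report RC23628.
\bibitem[Tian et~al.(2026)]{TPL} Tian, B., Pan, K., and Li, C.-L. (2026). A polyhedral study on unit commitment with a single type of binary variables. arXiv:2602.22058.
\end{thebibliography}

\appendix

\section{Supplement to Section~\ref{sec:model}}

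\subsection{Proof of Lemma~\ref{lem:odd}}

We have
\[
y_t-\sum_{r=s+1}^tu_r=\min_{U\subseteq[s+1,t]}\Big(y_t-\sum_{r\in U}(y_r-y_{r-1})\Big).
\]
Let $\chi$ be the indicator function of $U\cup\{t+1\}$. In the expression in parentheses, the coefficient of $y_r$ for $r\in[s,t]$ is $\chi(r+1)-\chi(r)$. Since $\chi(s)=0$ and $\chi(t+1)=1$, the expression is $A_\tau(y)$, where $\tau$ is the set of positions at which $\chi$ changes. Every $\tau\subseteq[s,t]$ of odd size arises in this way. This proves the formula for the minimum.

For the maximum, apply this formula to $\one-y$. Use $A_\tau(\one-y)=1-A_\tau(y)$ and $y_t+\sum_{r=s+1}^t(y_{r-1}-y_r)^+=y_s+\sum_{r=s+1}^tu_r$. \qed

\subsection{Proof of Lemma~\ref{lem:decomp}}

(i) Let $0\le t-s\le L$. In a schedule, a run that starts in $[s+1,t]$ contains $t$, so there is at most one such run. This gives the first identity below. The second is the first applied to $\one-y$, with $\ell$ in place of $L$:
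\begin{equation}\label{eq:prod}
\begin{aligned}
y_t-\sum_{r=s+1}^tu_r&=\prod_{r=s}^ty_r &&(0\le t-s\le L),\\
1-y_s-\sum_{r=s+1}^tu_r&=\prod_{r=s}^t(1-y_r) &&(0\le t-s\le\ell).
\end{aligned}
\end{equation}
Both claims follow.

(ii) We construct the combination one period at a time. After stage $t$ we hold finitely many schedules on $[1,t]$, with weights summing to $1$, whose average agrees with $(y,u)$ up to period $t$. A schedule may be split into two copies that share its weight. At stage $1$, weight $y_1$ is online and weight $1-y_1$ is offline.

Consider a stage $t\ge2$. Put $s=\max\{1,t-L\}$, $s'=\max\{1,t-\ell\}$, and
\[
v_t=u_t-y_t+y_{t-1}\ge0,\qquad w_t=y_t-\sum_{r=s+1}^tu_r\ge0.
\]
A schedule may shut down in period $t$ exactly when it is online throughout $[s,t-1]$. Call such schedules \emph{eligible}. Averaging \eqref{eq:prod} shows that their weight is $y_{t-1}-\sum_{r=s+1}^{t-1}u_r=w_t+v_t$. We shut down eligible schedules of total weight $v_t$, \emph{taking first those whose current run started latest}.

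A schedule may start up in period $t$ exactly when it is offline throughout $[s',t-1]$. These schedules have weight $1-y_{s'}-\sum_{r=s'+1}^{t-1}u_r\ge u_t$, and we start up weight $u_t$ of them. All other schedules keep their status. This completes stage $t$.

Let $\omega_J=\sum_{I\supseteq J}\lambda_I$ be the weight that is online throughout $J$. If $0\le t-i\le L$, then $\omega_{[i,t]}=y_t-\sum_{r=i+1}^tu_r$ by \eqref{eq:prod}. Since $\omega_J$ can only decrease as $J$ grows, $\omega_J\le Y_J(y,u)$ for every $J$.

Now let $t-i>L$. The schedules that are online throughout $[i,t-1]$ are eligible at stage $t$, and they are the last eligible schedules to be shut down. Eligible weight $w_t$ stays online, so
\[
\omega_{[i,t]}=\min\{\omega_{[i,t-1]},w_t\}=\min\{\omega_{[i,t-1]},\omega_{[t-L,t]}\}.
\]
By induction, each $\omega_J$ equals $\omega_{J'}$ for some $J'\subseteq J$ with $|J'|\le L+1$. Hence $\omega_J\ge Y_J(y,u)$, and \eqref{eq:lambda} holds.

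To compute $\lambda$, group the eligible weight by the starting period of the current run, and keep the groups on a stack with the latest on top. Each positive $\lambda_{[i,j]}$ either exhausts the weight that started in period $i$, or is the last amount removed at stage $j+1\le T$. There are at most $T$ events of the first kind and $T-1$ of the second. Each takes constant time. \qed

\subsection{Proof of Lemma~\ref{lem:sum}}

For $I=[i,j]$, build a network with \emph{terminals} $1,\dots,T+1$ and \emph{inner nodes} $(I,g)$ for $g\in[i,j+1]$. Its arcs are:
\begin{itemize}
\item $(I,t)\to(I,t+1)$ with capacity $C$, for $t\in I$;
\item $g\to(I,g)$ with capacity $V_u$ and $(I,g)\to g$ with capacity $V_d$, for $i<g\le j$;
\item $i\to(I,i)$ with capacity $a$ if $i>1$ and $C$ if $i=1$;
\item $(I,j+1)\to j+1$ with capacity $b$ if $j<T$ and $C$ if $j=T$.
\end{itemize}
Consider a flow that is conserved at the inner nodes. Let $p_t$ be its value on $(I,t)\to(I,t+1)$, with $p_t=0$ outside $I$. Then $p\in R_I$, and the net outflow of each terminal $g$ is $p_g-p_{g-1}$. Every $p\in R_I$ arises in this way. By the max-flow min-cut theorem, $f_I(S)$ is the least capacity leaving a node set whose set of terminals is $S$.

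Multiply the capacities of this network by $\lambda_I$, and glue the networks with $\lambda_I>0$ along their terminals. Since $p$ is determined by its differences, $p\in\sum_I\lambda_IR_I$ if and only if the glued network has a flow with net outflow $p_g-p_{g-1}$ at each terminal $g$ and $0$ at each inner node.

These outflows sum to zero. By the theorem of \citet{Gale}, such a flow exists if and only if, for every node set $W$, the total prescribed outflow of $W$ is at most the capacity $\kappa(W)$ leaving $W$. If $S$ is the set of terminals in $W$, the prescribed outflow is $D_S(p)$. For fixed $S$, the inner nodes of different intervals can be chosen independently, so the minimum of $\kappa(W)$ is $\sum_I\lambda_If_I(S)$. This proves the equivalence.

Finally, add a source with an arc of capacity $(p_g-p_{g-1})^+$ to each terminal $g$, and a sink with an arc of capacity $(p_g-p_{g-1})^-$ from each terminal $g$. The cut defined by the source together with $W$ has capacity $\kappa(W)-D_S(p)$ plus a constant. A minimum cut therefore gives a most violated inequality. \qed

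\section{Supplement to Section~\ref{sec:hull}}

\subsection{Proof of Lemma~\ref{lem:walk}}

Call step $r$ \emph{rising} if $\lfloor r/2\rfloor+1\in S$, and \emph{falling} otherwise. By \eqref{eq:A}, $\sigma_r\ge0$ for rising steps and $\sigma_r\le0$ for falling steps. The number $\mu_{kk'}$ is the length of the real interval
\[
H_{kk'}=\{h:\ \varphi_{k-1}\le h,\ \ \varphi_{k'}\le h,\ \ h<\varphi_r\le h+C\text{ for all }r\in[k,k'-1]\}.
\]
Fix $I=[i,j]$. In this proof, $k$ and $k'$ range over $[2i-1,2j]$. For $r\in[2i-2,2j]$, put $M_r=\sum_{k<k'\le r}\mu_{kk'}$. We must show that $f_I(S)=M_{2j}$.

\medskip\noindent\emph{Part I: $f_I(S)\ge M_{2j}$.}
For $r\in[0,2T]$, let $q_r=\sum_{k\le r<k'}\mu_{kk'}$. Then $q_r=0$ unless $2i-1\le r<2j$, and $p=p^{S,I}$ satisfies $p_t=q_{2t-1}$.

Suppose that $h\in H_{kk'}$ and $k\le r<k'$. Then $k-1$ is the last index before $r$, and $k'$ the first index after $r$, at which $\varphi\le h$. So for fixed $r$, the sets $H_{kk'}$ with $k\le r<k'$ are disjoint. They lie in $[\varphi_r-C,\varphi_r)$, and hence $0\le q_r\le C$.

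For $r\in[2i-1,2j]$ we have
\[
q_r-q_{r-1}=\sum_{k'>r}\mu_{rk'}-\sum_{k<r}\mu_{kr}.
\]
The sets $H_{rk'}$ are disjoint subsets of $[\varphi_{r-1},\varphi_r)$, and the sets $H_{kr}$ are disjoint subsets of $[\varphi_r,\varphi_{r-1})$. Thus the second sum vanishes for a rising step, the first vanishes for a falling step, and $q_r-q_{r-1}$ lies between $0$ and $\sigma_r$.

For each $g\in[1,T+1]$, the difference $p_g-p_{g-1}$ is the sum of $q_r-q_{r-1}$ over the steps with $\lfloor r/2\rfloor+1=g$. Hence $-V_d\le p_g-p_{g-1}\le V_u$ for $i<g\le j$. If $i>1$, then $p_i=q_{2i-1}-q_{2i-2}\le a$. If $j<T$, then $p_j=q_{2j-1}-q_{2j}\le b$. So $p\in R_I$, and
\[
D_S(p)=\sum_{r\text{ rising}}(q_r-q_{r-1})=M_{2j}.
\]

\medskip\noindent\emph{Part II: $f_I(S)\le M_{2j}$.}
We first express $M_r$ through the walk clipped at $0$ and $C$. Define $\rho_{2i-2}=0$ and $\rho_r=\min\{C,(\rho_{r-1}+\sigma_r)^+\}$ for $r\in[2i-1,2j]$. Let $\Lambda_r$ be the set of levels $h$ for which some $k\in[2i-1,r]$ satisfies $\varphi_{k-1}\le h$ and $h<\varphi_s\le h+C$ for all $s\in[k,r]$. Then $\Lambda_{2i-2}=\emptyset$ and
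\[
\Lambda_r=\big(\Lambda_{r-1}\cup[\varphi_{r-1},\infty)\big)\cap[\varphi_r-C,\varphi_r).
\]
By induction, $\Lambda_r=[\varphi_r-\rho_r,\varphi_r)$.

The sets $H_{kr}$ with $k<r$ partition $\Lambda_{r-1}\cap[\varphi_r,\infty)$. This set is empty for a rising step. For a falling step it has length $\min\{\rho_{r-1},-\sigma_r\}=\rho_{r-1}-\rho_r$. Therefore
\begin{equation}\label{eq:M}
M_r=\begin{cases}
M_{r-1}&\text{if $r$ is rising},\\
M_{r-1}+\min\{\rho_{r-1},-\sigma_r\}=M_{r-1}+\rho_{r-1}-\rho_r&\text{if $r$ is falling}.
\end{cases}
\end{equation}

Now take any $p\in R_I$. Define a new sequence by $q_{2i-2}=q_{2j}=0$, $q_{2t-1}=p_t$ for $t\in I$, and
\[
q_{2g-2}=p_{g-1}+\frac{\sigma_{2g-2}}{\sigma_{2g-2}+\sigma_{2g-1}}\,(p_g-p_{g-1})\qquad(i<g\le j).
\]
The denominator is $V_u$ or $-V_d$, and the fraction lies between $0$ and $1$. So $0\le q_r\le C$. For $r\in[2i-1,2j]$, the constraints of $R_I$ give
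\[
q_r-q_{r-1}\le\sigma_r\ \text{ if $r$ is rising},\qquad q_r-q_{r-1}\ge\sigma_r\ \text{ if $r$ is falling}.
\]
Let $E_r$ be the sum of $q_{s-1}-q_s$ over the falling steps $s\in[2i-1,r]$. As in Part~I, $D_S(p)$ is the sum of the increments of $q$ over the rising steps. All increments sum to zero, so $D_S(p)=E_{2j}$. We claim that
\[
E_r\le M_r\qquad\text{and}\qquad E_r+q_r\le M_r+\rho_r
\]
for all $r\in[2i-2,2j]$. Both hold for $r=2i-2$. Suppose that they hold for $r-1$.

Case 1: step $r$ is rising. Then $E$ and $M$ do not change. Since $q_r\le\min\{C,q_{r-1}+\sigma_r\}$,
\[
E_r+q_r\le M_{r-1}+\min\{C,\rho_{r-1}+\sigma_r\}=M_r+\rho_r .
\]

Case 2: step $r$ is falling. Then $E+q$ does not change, and by \eqref{eq:M} neither does $M+\rho$. Since $q_{r-1}-q_r\le\min\{q_{r-1},-\sigma_r\}$,
\[
E_r\le\min\{E_{r-1}+q_{r-1},\ E_{r-1}-\sigma_r\}\le M_{r-1}+\min\{\rho_{r-1},-\sigma_r\}=M_r .
\]
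This proves the claim, and hence $D_S(p)\le M_{2j}$. \qed

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:u}}

We prove Theorem~\ref{thm:u} first. Since $m^S_J\ge0$, the inequalities \eqref{eq:Qu} are equivalent to
\begin{equation}\label{eq:concave}
D_S(p)\le\sum_Jm^S_JY_J(y,u)\qquad\text{for every }S.
\end{equation}

\emph{Validity.} Let $(p,y,u)\in\Pe^u$. By Lemma~\ref{lem:decomp}(i), it satisfies \eqref{eq:RT}. Summing over the runs $I$ of $y$ and using Lemmas~\ref{lem:walk} and~\ref{lem:decomp}(i), we get
\[
D_S(p)\le\sum_If_I(S)=\sum_Jm^S_J\prod_{t\in J}y_t=\sum_Jm^S_JY_J(y,u).
\]

\emph{Completeness.} Let a real point $(p,y,u)$ satisfy \eqref{eq:RT} and \eqref{eq:concave}. Take the convex combination of schedules and the weights $\lambda$ from Lemma~\ref{lem:decomp}(ii). By \eqref{eq:lambda} and Lemma~\ref{lem:walk},
\begin{equation}\label{eq:swap}
\sum_Jm^S_JY_J(y,u)=\sum_Jm^S_J\sum_{I\supseteq J}\lambda_I=\sum_I\lambda_If_I(S)\qquad\text{for every }S.
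\end{equation}
By Lemma~\ref{lem:sum}, \eqref{eq:concave} is therefore equivalent to $p\in\sum_I\lambda_IR_I$. Write $p=\sum_I\lambda_Ip^I$ with $p^I\in R_I$. Give each schedule in the combination the output $\sum_Ip^I$, where the sum is over its runs. This yields points of $\Pe^u$ whose weighted average is $(p,y,u)$. Theorem~\ref{thm:u} follows.

For Theorem~\ref{thm:main}, take any $(p,y)\in\R^{2T}$ and put $u_t=(y_t-y_{t-1})^+$. By Lemma~\ref{lem:odd}, \eqref{eq:Qup}--\eqref{eq:Qdn} are equivalent to \eqref{eq:RT}, and \eqref{eq:Qwalk} is equivalent to \eqref{eq:concave}. Hence every point of $\Pe$ satisfies \eqref{eq:Q}. Conversely, every solution of \eqref{eq:Q} lifts to a point of $\conv(\Pe^u)$, so it lies in $\conv(\Pe)$. The equivalence stated after \eqref{eq:swap} gives \eqref{eq:fiber}. The maximum of $D_S$ over that set is $\sum_I\lambda_If_I(S)$, which equals $\sum_Jm^S_JY_J(y)$ by \eqref{eq:swap}. \qed

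\subsection{Proofs of Corollaries~\ref{cor:two} and~\ref{cor:three}}

By induction on $|J|$, the identities $f_I(S)=\sum_{J\subseteq I}m^S_J$ determine the numbers $m^S_J$. So it suffices to compute the values $f_I(S)$ and apply Theorem~\ref{thm:main}.

For Corollary~\ref{cor:two}, the maximum of $D$ over $R_I$ is $0$ if $t\notin I$. Otherwise, let $k$ be the largest integer with $[t-k,t+k]\cap[1,T]\subseteq I$. If $I=[1,T]$, take $k=\infty$ and $c_\infty=K$. Every $p\in R_I$ has $p_t\le\min\{C,a+kV\}$. When $D(p)=p_t-p_s$, we also have $D(p)\le|t-s|V$. This follows from the ramping limits if $s\in I$, and from $k<|t-s|$ and $a\le V$ if $s\notin I$. Hence $D(p)\le c_k$. Equality holds for $p_r=(c_k-|r-t|V)^+$, $r\in I$. These maxima are the sums, over $J\subseteq I$, of the stated coefficients.

For Corollary~\ref{cor:three}, the forms $-p_t$ have all maxima equal to $0$ and give $p\ge0$. Up to the exchange of periods $1$ and $3$, the other nonzero forms $D_S$ and their maxima over $R_I$ are as follows.
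\[
\begin{array}{c|cccccc}
 &[1,1]&[2,2]&[3,3]&[1,2]&[2,3]&[1,3]\\\hline
p_1&a&0&0&a+V&0&C\\
p_2&0&a&0&a&a&C\\
p_1-p_2&a&0&0&V&0&V\\
p_2-p_1&0&a&0&a&a&V\\
p_1-p_3&a&0&0&a+V&0&\min\{C,2V\}\\
p_1-p_2+p_3&a&0&a&V&V&C+V\\
-p_1+p_2-p_3&0&a&0&a&a&V
\end{array}
\]
The first six rows give the stated inequalities. The inequality of the last row follows from that of the fourth row and $p_3\ge0$. \qed

\section{Supplement to Section~\ref{sec:facets}}

\subsection{Proof of Theorem~\ref{thm:facet}}

The set $\Pe$ contains the origin, the points $(0,\one_{[i,T]})$, and $R_{[1,T]}\times\{\one\}$. Hence $\conv(\Pe)$ has dimension $2T$. We use the following fact.

\begin{itemize}
\item[($*$)] Let a graph on $[1,T+1]$ have $c$ components. Then the vectors $\one_{[g,g'-1]}$, taken over its edges $\{g<g'\}$, span a space of dimension $T+1-c$.
\end{itemize}
Indeed, the injective map $z\mapsto(z_g-z_{g-1})_{g\in[1,T+1]}$, with $z_0=z_{T+1}=0$, sends these vectors to the columns of an oriented incidence matrix of the graph.

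\medskip
(i) Let $\Phi_I$ be the face of $R_I$ on which $D_S$ is maximal, and let $Z_I$ be the linear span of $\Phi_I-p^{S,I}$. We claim that $Z_I$ is spanned by the vectors $\one_{[g,g'-1]}$ of the edges that $I$ contributes to $G_x$. We have $D_S(\one_{[g,g'-1]})=0$ exactly when $g$ and $g'$ are both in $S$ or both outside $S$. So these vectors lie in $Z_I$.

Conversely, let $p\in\Phi_I$ and $z=p-p^{S,I}$. We have $z=\int_0^\infty(\one_{\{z>h\}}-\one_{\{z<-h\}})\,dh$. Splitting the level sets into maximal intervals writes $z$ as a finite positive combination of vectors $\chi=\pm\one_{[g,g'-1]}$. Whenever a coordinate or a consecutive difference of such a $\chi$ is nonzero, that of $z$ is nonzero with the same sign. The constraints of $R_I$ bound only coordinates and consecutive differences. Hence $p^{S,I}+\delta\chi\in R_I$ for small $\delta>0$, and optimality gives $D_S(\chi)\le0$. Since $D_S(z)=0$, every such $\chi$ has $D_S(\chi)=0$. This proves the claim.

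No edge of $G_x$ joins $S$ to its complement, so $G_x$ has at least two components. By ($*$) and the claim, the two graph conditions are equivalent to
\begin{equation}\label{eq:rank}
\operatorname{span}\{\one_I:I\text{ tight}\}=\R^T\qquad\text{and}\qquad\dim\sum_{I\text{ tight}}Z_I=T-1 .
\end{equation}
Let $F$ be the face defined by the inequality. It is proper because $D_S\ne0$. It contains the origin and the sets $\Phi_I\times\{\one_I\}$ for all tight $I$. So \eqref{eq:rank} implies $\dim F\ge T+(T-1)$, and $F$ is a facet.

For the converse, take $y$ in the projection of $F$, and let $\lambda$ be as in \eqref{eq:fiber}. Equation \eqref{eq:lambda} for singletons gives $y=\sum_I\lambda_I\one_I$. Hence
\[
\sum_I\lambda_If_I(S)=\beta(y)=\sum_I\lambda_I\beta(\one_I).
\]
Validity gives $f_I(S)\le\beta(\one_I)$ for every admissible $I$. So every $I$ with $\lambda_I>0$ is tight, and $\{p:(p,y)\in F\}=\sum_I\lambda_I\Phi_I$.

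If $F$ is a facet, it contains a relatively open subset of the hyperplane $D_S(p)=\beta(y)$. Since $D_S\ne0$, the projection of $F$ onto $y$ has dimension $T$, and some set $\{p:(p,y)\in F\}$ has dimension $T-1$. This gives \eqref{eq:rank}.

\medskip
(ii) Fix $\tau$. For each $g\in[2,T]$, exactly one of $[1,g-1]$ and $[g,T]$ meets $\tau$ in an even number of elements. Call it $I_g$. Then $A_\tau(\one_{I_g})=0$ and $A_\tau(\one-\one_{I_g})=1$. The edges $\{1,g\}$ or $\{g,T+1\}$ of these intervals form a forest, so the $T-1$ vectors $\one_{I_g}$ are linearly independent by ($*$).

The face defined by \eqref{eq:Qdn} contains $R_{[1,T]}\times\{\one\}$ and the points $(0,\one-\one_{I_g})$. It therefore has dimension $2T-1$.

The face defined by \eqref{eq:Qup} contains the origin and the sets $R_{I_g}\times\{\one_{I_g}\}$. If $a,b>0$, then $\dim R_I=|I|$ for every $I$. If $|\tau|\ge3$, the intervals $[1,\max\tau-1]$ and $[\min\tau+1,T]$ are among the $I_g$ and cover $[1,T]$. The face then has dimension $T+(T-1)$. If $\tau=\{t\}$, the face satisfies $y_t=p_t=0$ and is not a facet. \qed

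\subsection{Proof of Proposition~\ref{prop:many}}

We verify \eqref{eq:rank}. For $I=[i,T]$, we have $\min J\in I$ if and only if $J\subseteq I$. By Lemma~\ref{lem:walk}, all these intervals are tight, and their indicator vectors span $\R^T$.

On $R_{[1,T]}$, we have $D_S(p)=\sum_{i=1}^k(p_{2i-1}-p_{2i})+p_T\le kV+C$. Equality holds at the feasible points
\[
p_{2i-1}=\theta_i+V\ \ (i\le k+1),\qquad p_{2i}=\theta_i\ \ (i\le k),\qquad p_T=C,
\]
where $C-V\ge\theta_1\ge\dots\ge\theta_{k+1}\ge C-2V$. So $Z_{[1,T]}$ contains $\one_{[2i-1,2i]}$ for $i\le k$ and $\one_{\{2k+1\}}$. The corresponding edges form a spanning tree of $S$.

On $R_{[2,T]}$, we have $D_S(p)=\sum_{i=1}^{k-1}(p_{2i+1}-p_{2i})+(p_T-p_{2k})\le(k+1)V$. Equality holds at the feasible points
\[
p_{2i}=\theta_i,\quad p_{2i+1}=\theta_i+V\ \ (1\le i\le k),\qquad p_T=\theta_k+2V,
\]
where $0\le\theta_1\le\dots\le\theta_k\le\min\{a,C-2V\}$. So $Z_{[2,T]}$ contains $\one_{[2i,2i+1]}$ for $i<k$ and $\one_{[2k,T]}$. The corresponding edges form a spanning tree of the complement $\{2,4,\dots,2k\}\cup\{T+1\}$ of $S$. By ($*$), condition \eqref{eq:rank} holds. \qed

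\subsection{Proof of Proposition~\ref{prop:sep}}

In the single-binary case, first set $u_t=(y_t-y_{t-1})^+$. Check \eqref{eq:RT} in $O(T^2)$ time. If an inequality fails, the proof of Lemma~\ref{lem:odd} gives a violated inequality \eqref{eq:Qup} or \eqref{eq:Qdn}.

Otherwise, compute the at most $2T-1$ positive weights $\lambda_I$. By \eqref{eq:swap} and Lemma~\ref{lem:sum}, one minimum cut computation on $O(T^2)$ nodes and arcs finds a set $S$ that maximizes the violation of \eqref{eq:concave}. A minimum cut in a network with $n$ nodes and $m$ arcs can be found in $O(nm)$ time \citep{Orlin}, so this step takes $O(T^4)$ time. If the violation is not positive, the point lies in the convex hull. If it is positive, compute the numbers $m^S_J$, choose a minimizer in each $Y_J$, and add up the coefficients. This takes $O(T^3)$ time. \qed

\section{Supplement to Section~\ref{sec:large}}

\subsection{Proof of Proposition~\ref{prop:sharp}}

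If $a\le V$, Theorem~\ref{thm:main} gives the required description. Suppose that $V<a<C$. Let $C'=C$ if $T=2$, and $C'=\min\{C,a+V\}$ if $T\ge3$. Then $C'>a$. Let $\Pi$ be the set of pairs $(p_1,p_2)$ such that the point with $p=(p_1,p_2,0,\dots,0)$ and $y=\frac12\one$ lies in $\conv(\Pe)$.

Every point of $\Pe$ with $p_3=\dots=p_T=0$ satisfies
\begin{equation}\label{eq:slice}
(C'-a)(p_1-p_2)+(a-V)p_1\le a(C'-V)\,y_1 .
\end{equation}
This is clear if $y_1=0$. If $y_1=1$ and $y_2=0$, it follows from $p_1\le a$. If $y_1=y_2=1$, it follows from $p_1-p_2\le V$ and $p_1\le C'$; for $T\ge3$, the latter holds because $p_3=0$ forces $p_2\le a$. Since $p\ge0$ on $\Pe$, inequality \eqref{eq:slice} with $y_1=\frac12$ is valid for $\Pi$.

Averaging the schedules $\one_{[1,1]}$ and $\one-\one_{[1,1]}$ shows that $(0,0)$ and $\frac12(a,0)$ lie in $\Pi$. Averaging $\one_{[1,2]}$ and $\one-\one_{[1,2]}$ shows that $\frac12(C',C'-V)$ lies in $\Pi$. The last two points satisfy \eqref{eq:slice} with equality, and the origin does not. So $\Pi$ is a two-dimensional polygon with an edge whose normal is $(C'-V,\,-(C'-a))$.

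Every linear description of $\conv(\Pe)$ restricts to a description of $\Pi$. It must therefore contain an inequality whose coefficients of $(x_1,x_2)$ are a positive multiple of this normal. Since $0<C'-a<C'-V$, these coefficients cannot both lie in $\{0,1,-1\}$. \qed

\subsection{Proof of Theorem~\ref{thm:exp}}

Put
\[
d=L+1,\qquad e=\Big\lceil\frac{C-a}{V}\Big\rceil,\qquad\Theta=C-eV,\qquad\varepsilon=a-V,\qquad\gamma=\frac{\Theta}{\Theta-\varepsilon}.
\]
Then $e\ge d+1$, $0<\varepsilon<\Theta\le a$, and $\gamma\ge a/V>1$. The \emph{marked} periods are $s_k=(2k-1)d$ for $k\in[1,n+1]$, $t_k=2kd$ for $k\in[1,n]$, and $t_{n+1}=s_{n+1}+e\le T$. The unmarked periods before $s_{n+1}$ form the intervals $B_i=[(i-1)d+1,id-1]$ for $i\in[1,2n+1]$, each of length $L$.

\medskip\noindent\emph{Part I: a slice of the polytope.}
Let $\Fe_0=\{[1,T],B_1,\dots,B_{2n+1}\}$. For $m\in[1,n]$, obtain the family $\Fe_m$ from $\Fe_0$ by two changes:
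\begin{itemize}
\item replace $[1,T]$ by the $m+1$ intervals left after deleting $s_1,\dots,s_m$;
\item for each $k\le m$, replace $B_{2k-1}$ and $B_{2k}$ by $B_{2k-1}\cup\{s_k\}\cup B_{2k}$.
\end{itemize}
Each family has $N=2n+2$ admissible intervals. All families have the same multiset of left endpoints and the same multiset of right endpoints. So the average $(\bar y,\bar u)$ of the schedules $\one_I$, $I\in\Fe_m$, does not depend on $m$. The vector $N\bar y$ is integral and equals $1$ in every marked period. Let
\[
X=\{Np:(p,\bar y)\in\conv(\Pe)\},\qquad X^u=\{Np:(p,\bar y,\bar u)\in\conv(\Pe^u)\}.
\]
Then $\sum_{I\in\Fe_m}R_I\subseteq X^u\subseteq X$ for every $m\in[0,n]$.

\medskip\noindent\emph{Part II: a valid inequality for $X$.}
For $z\in\R^T$ and $k\in[1,n+1]$, put
\[
\xi_k=z_{s_k}-\Theta,\qquad\zeta_k=z_{t_k}-\Theta-(t_k-s_k)V .
\]
Let $\nu_1=\gamma/(\gamma-1)$ and $\nu_k=\gamma^{k-1}$ for $k\ge2$, so that
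\begin{equation}\label{eq:nu}
\gamma\nu_1=\nu_1+\nu_2,\qquad\gamma\nu_k=\nu_{k+1}\quad(k\ge2).
\end{equation}
We claim that every $z\in X$ satisfies
\begin{equation}\label{eq:geo}
\sum_{k=1}^{n+1}\nu_k(\gamma\zeta_k-\xi_k)\le0 .
\end{equation}
Any $z\in X$ can be written as $\sum_I\lambda_Ip^I$ with $p^I\in R_I$, $\lambda\ge0$, and $\sum_I\lambda_I\one_I=N\bar y$. Interval matrices are totally unimodular, so the vectors $\lambda$ satisfying the last two conditions form an integral polytope. It therefore suffices to treat integral $\lambda$. Each marked period then lies in exactly one interval of the support of $\lambda$, and that interval has weight $1$.

Let $s\ne t$ be marked. If the interval containing $t$ also contains $s$, then $z_t\le z_s+|t-s|V$. Otherwise, its start-up or shut-down limit gives $z_t\le a+(|t-s|-1)V$. In both cases $z_t\le\max\{z_s,\varepsilon\}+|t-s|V$. Since $\varepsilon-\Theta=-\Theta/\gamma$, we obtain
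\[
\zeta_k\le\max\{\xi_k,-\Theta/\gamma\}\quad(k\le n+1),\qquad
\zeta_k\le\max\{\xi_{k+1},-\Theta/\gamma\}\quad(k\le n).
\]
Also $\xi_k\ge-\Theta$, and $\zeta_{n+1}\le0$ because $z_{t_{n+1}}\le C$.

If $\xi_k<0$, then $\gamma\zeta_k\le\max\{\gamma\xi_k,-\Theta\}\le\xi_k$. Hence $\gamma\zeta_k^-\ge\xi_k^-$ for every $k$. Moreover, $\zeta_k^+\le\min\{\xi_k^+,\xi_{k+1}^+\}$ for $k\le n$, and $\zeta_{n+1}^+=0$. By \eqref{eq:nu},
\[
\sum_{k=1}^{n+1}\gamma\nu_k\zeta_k^+\le\nu_1\xi_1^++\nu_2\xi_2^++\sum_{k=2}^n\nu_{k+1}\xi_{k+1}^+=\sum_{k=1}^{n+1}\nu_k\xi_k^+ .
\]
Subtracting the negative parts gives \eqref{eq:geo}.

\medskip\noindent\emph{Part III: points of $X^u$ at which \eqref{eq:geo} is tight.}
Define $z^0_t=\min\{C,\ \Theta+V\min_k|t-s_k|\}$. Then $z^0\in R_{[1,T]}$, and $z^0_t\le\Theta+dV\le C-V$ for $t\le s_{n+1}$. We use three groups of points.
\begin{itemize}
\item[(a)] The point $z^0$, and the points $z^0+V\one_{\{t\}}$ for $t\in B_1\cup\dots\cup B_{2n+1}$. They lie in $\sum_{I\in\Fe_0}R_I$, because $V\one_{\{t\}}\in R_{B_i}$ for $t\in B_i$. They have $\xi=\zeta=0$.
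\item[(b)] For $m\in[1,n]$, the point $\hat z^m=z^0+V\one_{[1,s_{m+1}]}$. It lies in $R_{[1,T]}$, because $z^0$ rises by $V$ from period $s_{m+1}$ to the next. It has $\xi_k=V$ for $k\le m+1$ and $\zeta_k=V$ for $k\le m$, and the other values are zero. It is tight by \eqref{eq:nu}.
\item[(c)] For $m\in[1,n]$, the point $\check z^m$ obtained from $z^0-(\Theta-\varepsilon)\one_{[1,t_m]}$ by setting the coordinates $s_1,\dots,s_m$ to zero. It is nonnegative and equals $a$ in the periods $s_k\pm1$ for $k\le m$. From period $t_m$ to the next it changes by $\Theta-\varepsilon-V$, which lies between $-V$ and $0$. So it lies in $\sum_{I\in\Fe_m}R_I$. It has $\xi_k=\gamma\zeta_k=-\Theta$ for $k\le m$, and the other values are zero.
\end{itemize}

\medskip\noindent\emph{Part IV: the coefficients.}
Take a finite linear description of $\conv(\Pe)$ or $\conv(\Pe^u)$. Substituting $\bar y$, and $\bar u$ if present, and scaling by $N$ gives a description of $X$ or $X^u$ with the same generation coefficients. By linear programming duality, the linear part of \eqref{eq:geo} is a nonnegative combination of rows that are tight at all the points of Part~III. Its coefficient in period $s_2$ is nonzero. So one of these rows has a vector $\pi$ of generation coefficients with $\pi_{s_2}\ne0$.

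The product $\pi\cdot z$ takes the same value at all the points of Part~III. Group~(a) gives $\pi_t=0$ on every $B_i$. For $m\in[2,n]$, comparing $\hat z^m$ with $\hat z^{m-1}$ and $\check z^m$ with $\check z^{m-1}$ then gives
\[
\pi_{t_m}+\pi_{s_{m+1}}=0,\qquad\Theta\,\pi_{s_m}+(\Theta-\varepsilon)\,\pi_{t_m}=0 .
\]
Hence $\pi_{s_{m+1}}=\gamma\pi_{s_m}$, and $\pi_{s_{n+1}}/\pi_{s_2}=\gamma^{n-1}\ge(a/V)^{n-1}$. \qed

\end{document}
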